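\documentclass[12pt]{amsart}
\usepackage{a4wide,enumerate,amsmath,amssymb}
\allowdisplaybreaks

\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\diver}{\operatorname{div}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\begin{document}

\title[Large deviations for Dean--Kawasaki equations]{Large deviations for generalized Dean--Kawasaki equations under the optimal noise scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A large deviation principle is proved for Dean--Kawasaki and porous-medium equations on the $d$-dimensional torus, driven by conservative noise of amplitude $\sqrt\varepsilon$ and correlation length $1/K$, whenever $\varepsilon K^d\to0$. The earlier theory requires $\varepsilon K^{d+2}\to 0$, and the principle is shown to fail when $\varepsilon K^d$ has a positive finite limit. The equations are also solved uniquely for noise without any spatial smoothness. The main obstruction is that no uniform bound on the entropy dissipation is available. It is bypassed by an $H^{-1}$ method with a constrained test function, two Lipschitz-type inequalities for the noise coefficient, and a summation over dyadic scales.
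\end{abstract}

\maketitle

\section{Introduction}

Fluctuating hydrodynamics describes a large system of diffusing particles by a conservative stochastic PDE \cite{Dea96,Kaw94}, while macroscopic fluctuation theory describes its rare events by a rate function \cite{BDGJL15}. To relate the two, the noise has to be regularized, since the Dean--Kawasaki equation with white noise has only atomic solutions \cite{KLR19}. Well-posedness is known for spatially smooth noise \cite{DaGe20,FeGe24,FGG22}, and the expected large deviations have been derived when the regularization is removed sufficiently slowly \cite{DFG20,FeGe23}. In this paper, we determine how fast it may be removed.

We study the equation
\begin{align}\label{1.dk}
  d\rho = \Delta\rho^m dt-\sqrt\eps\diver\big(\rho^{m/2}\circ dW\big)
  \quad\mbox{in }Q=(0,T)\times\T^d,\qquad \rho(0)=\rho^0,
\end{align}
where $\T^d$ is the unit torus, $m\ge1$, and $1/\eps$ plays the role of the particle number. The choice $m=1$ gives the Dean--Kawasaki equation. The noise is the spatial convolution of an $\R^d$-valued space-time white noise with a kernel $\eta$. The standard example is the Fourier cut-off
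\begin{align}\label{1.cut}
  \widehat\eta(k)=1\ \mbox{ for }|k|\le K,\qquad
  \widehat\eta(k)=0\ \mbox{ for }|k|>K.
\end{align}
Fehrman and Gess \cite{FeGe23} proved a large deviation principle for \eqref{1.dk} as $\eps\to0$ and $K\to\infty$, provided that $\eps K^{d+2}\to0$. The physical requirement is weaker. A cell of side length $1/K$ contains about $1/(\eps K^d)$ particles, so a continuum description should be valid as soon as $\eps K^d\to0$. For spatial discretizations, this is indeed the regime in which the Dean--Kawasaki equation reproduces the density fluctuations \cite{CoFi23}.

The two additional powers of $K$ arise from It\^o's formula for the entropy, which produces the term $\eps\|\nabla\eta\|_{L^2}^2\sim\eps K^{d+2}$. They cannot be expected to disappear from that estimate, since already for the linearized equation the squared gradient of the solution has this size. To the best of our knowledge, the range between the two scalings has remained open. We settle it without using any gradient bound for $\rho$.

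Our starting point is the uniqueness proof of Chen, Du, and J\"ungel \cite{CDJ25} for degenerate cross-diffusion systems. They measure the difference of two densities in $H^{-1}$ and absorb the nonlinear terms in the monotone dissipation, using a Lipschitz condition with respect to the power $\alpha/2+1$ of the density and the inequality
\begin{align}\label{1.cdj}
  \big(u^{\alpha/2+1}-v^{\alpha/2+1}\big)^2
  \le\frac{(\alpha+2)^2}{4(\alpha+1)}(u^{\alpha+1}-v^{\alpha+1})(u-v).
\end{align}
A condition of the same kind was used in \cite{DGG21} for small non-conservative white noise. We observe that, for $\alpha=m-2$, inequality \eqref{1.cdj} expresses an exact balance between the It\^o term and the It\^o--Stratonovich correction of \eqref{1.dk}, and that no derivative of $\eta$ enters this balance.

Set $\sigma(r)=r^{m/2}$ and $p=m+1$. Our hypotheses are the following.
\begin{itemize}
\item[(A1)] Data: $d\ge1$, $m\ge1$, $T>0$, $\eps>0$, and $\rho^0\ge0$ is deterministic.
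\item[(A2)] Noise: $\eta\in L^2(\T^d)$ is real, $\eta\not\equiv0$, and $|\widehat\eta|\le1$. Furthermore, $W=\sum_kf_kB^k$, where $f_k=\eta*e_k$, $(e_k)$ is an orthonormal basis of $L^2(\T^d)$, and $B^k$ are independent Brownian motions in $\R^d$ on a filtered probability space $\Omega$.
\item[(A3)] Noise coefficient: $s$ is locally absolutely continuous on $[0,\infty)$, $s(0)=0$, $0\le s'\le\sigma'$, and $s'\in L^2(0,1)$.
\end{itemize}
For $m>1$, we may take $s=\sigma$. For $m=1$, Assumption (A3) covers regularizations of the square root such as $s(r)=(\sqrt r-n^{-1/2})_+$. By Parseval's identity, $\sum_kf_k^2\equiv\|\eta\|_{L^2}^2$. We define
\begin{align*}
  \nu=\eps\|\eta\|_{L^2}^2,\qquad S(r)=\int_1^rs'(u)^2du,\qquad A(r)=r^m+\frac\nu2S(r).
\end{align*}
The It\^o form of \eqref{1.dk}, with $s$ in place of $\sigma$, is the case $G=0$ of
\begin{align}\label{1.ito}
  d\rho=\Delta A(\rho)dt-\diver(s(\rho)G)dt-\sqrt\eps\diver(s(\rho)dW),\qquad\rho(0)=\rho^0.
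\end{align}
The vector field $G$ will be a control. It is always assumed to be predictable with paths in $L^2(0,T;L^\infty(\T^d))$.

\begin{definition}[Weak solution]\label{def.weak}
A {\em weak solution} to \eqref{1.ito} is a nonnegative progressively measurable process $\rho$, continuous in time in the sense of distributions, such that $\rho^m\in L^1(Q)$ almost surely and \eqref{1.ito} holds when tested with any function in $C^\infty(\T^d)$.
\end{definition}

Weak solutions conserve the mass $M=\int\rho^0dx$. Our first result requires no smoothness of the noise.

\begin{theorem}[Existence \& uniqueness]\label{thm.ex}
Let (A1)--(A2) hold, $\rho^0\in L^2(\T^d)$, and $G=0$.
\begin{enumerate}[\rm(i)]
\item For every $s$ satisfying (A3), there is a pathwise unique weak solution to \eqref{1.ito}. Solutions with the data $\rho^0$ and $\tilde\rho^0$ satisfy
\begin{align}\label{1.contr}
  \E\|(\rho-\tilde\rho)_+\|_{L^1(Q)}\le T\|(\rho^0-\tilde\rho^0)_+\|_{L^1(\T^d)}.
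\end{align}
\item Let $m=1$ and let $s_n$ satisfy (A3) with $s_n'=\sigma'$ on $[1/n,n]$. Then the corresponding solutions converge in $L^2(\Omega\times Q)$ to a limit that does not depend on the sequence $(s_n)$.
\end{enumerate}
\end{theorem}

By {\em the solution to \eqref{1.dk}} we mean the weak solution with $s=\sigma$ if $m>1$ and the limit in (ii) if $m=1$. Estimate \eqref{1.contr} extends this notion by continuity to all nonnegative $\rho^0\in L^1(\T^d)$.

The rate function is defined through the skeleton equation
\begin{align}\label{1.skel}
  \partial_t\bar\rho=\Delta\bar\rho^m-\diver(\bar\rho^{m/2}g),\qquad\bar\rho(0)=\rho^0,
\end{align}
for which we quote the following results from \cite{FeGe23}. Let $g\in L^2(Q;\R^d)$ and $\operatorname{Ent}(\rho^0):=\int\rho^0\log(e+\rho^0)dx<\infty$. Then \eqref{1.skel} has exactly one nonnegative distributional solution $\bar\rho=\cS(\rho^0,g)\in L^\infty(0,T;L^1(\T^d))$ with $\bar\rho^{m/2}\in L^2(0,T;H^1(\T^d))$, and:
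\begin{itemize}
\item[(S1)] $\|\nabla\bar\rho^{m/2}\|_{L^2(Q)}$ is bounded in terms of $d$, $m$, $T$, $\operatorname{Ent}(\rho^0)$, and $\|g\|_{L^2(Q)}$;
\item[(S2)] $\|\cS(\rho^0,g)-\cS(\tilde\rho^0,g)\|_{L^1(Q)}\le T\|\rho^0-\tilde\rho^0\|_{L^1(\T^d)}$;
\item[(S3)] if $g_n\rightharpoonup g$ weakly in $L^2(Q)$, then $\cS(\rho^0,g_n)\to\cS(\rho^0,g)$ in $L^1(Q)$.
\end{itemize}
By (S3), the function
\begin{align*}
  I(\rho)=\inf\Big\{\tfrac12\|g\|_{L^2(Q)}^2:\ \rho=\cS(\rho^0,g)\Big\}
\end{align*}
has compact sublevel sets in $L^1(Q)$. We can now state the main theorem.

\begin{theorem}[Large deviations]\label{thm.ldp}
Let (A1) hold with $\operatorname{Ent}(\rho^0)<\infty$. Let the kernels $\eta_\eps$ satisfy (A2) and, as $\eps\to0$,
\begin{align*}
  \widehat{\eta_\eps}(k)\to1\quad\mbox{for every }k\in{\mathbb Z}^d,\qquad
  \eps\|\eta_\eps\|_{L^2}^2\to0.
\end{align*}
Then the solutions $\rho^\eps$ to \eqref{1.dk} satisfy the large deviation principle in $L^1(Q)$ with speed $1/\eps$ and rate function $I$.
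\end{theorem}

The plain $H^{-1}$ method does not suffice for this theorem, because the controls are bounded only in $L^2(Q)$. We therefore constrain its test function and work with
\begin{align}\label{1.Theta}
  \Theta_\kappa(w)=\sup\Big\{\langle w,\phi\rangle-\frac\kappa2\|\nabla\phi\|_{L^2}^2:\
  \phi\in C^\infty(\T^d),\ 0\le\phi\le1\Big\},\qquad\kappa>0.
\end{align}
This is a Moreau envelope of $\int w_+dx$ in $H^{-1}$. The argument has four steps.
\begin{enumerate}[1.]
\item The maximizer in \eqref{1.Theta} solves $-\kappa\Delta\phi=w1_N$ for some set $N$. Both the dissipation and the It\^o term are localized to this set (Lemmas \ref{lem.obst} and \ref{lem.ito}).
\item For the difference of two solutions, inequality \eqref{1.cdj} cancels the It\^o term on $N$. This leads to Theorem \ref{thm.ex}.
\item The control term has to be absorbed by the diffusion $\Delta\rho^m$, which corresponds to $\alpha=m-1$ in \eqref{1.cdj}. The coefficient $\rho^{m/2}$ misses the required exponent by $1/2$. The bound $0\le\phi\le1$ compensates for this through the Gagliardo--Nirenberg inequality, at the price of an error $C\|g\|_{L^2(Q)}^2$.
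\item If the estimates for $\kappa=2^{-1},\ldots,2^{-J}$ are added, this price is paid only once (Lemma \ref{lem.scales}), while the noise contributes $C\nu2^J$. Choosing $2^J\approx1/\nu$, we find that the controlled equation and the skeleton equation differ by at most $C/|\log\nu|$, uniformly over bounded sets of controls (Lemma \ref{lem.stab}).
\end{enumerate}
The $H^{-1}$ monotonicity of nonlinear diffusion goes back to Brezis \cite{Bre71}. The logarithmic gain in Step 4 is in the spirit of the estimates for Sobolev flows in \cite{CrDL08}. The passage from Step 4 to large deviations follows the weak convergence approach \cite{BuDu19} in the form suggested in \cite{MSZ21}.

For the Fourier cut-off, the resulting scaling cannot be improved.

\begin{corollary}\label{coro}
Let $\eta_\eps$ be given by \eqref{1.cut} with $K=K_\eps\to\infty$.
\begin{enumerate}[\rm(i)]
\item If $\eps K^d\to0$, the large deviation principle of Theorem \ref{thm.ldp} holds.
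\item If $\eps K^d$ has a limit in $(0,\infty)$ and $\rho^0\equiv1$, then $\rho^\eps$ does not converge to $1$ in probability in $L^1(Q)$. In particular, this large deviation principle fails.
\end{enumerate}
\end{corollary}

\begin{remark}[Notion of solution]\rm
For smooth kernels, \eqref{1.dk} is solved in \cite{FeGe24} in the class of kinetic solutions, which are constructed as limits of regularized equations. We do not use the kinetic formulation. If $m>1$, Theorem \ref{thm.ex} identifies every nonnegative distributional solution, however it was constructed. If $m=1$, the correction term is $(\nu/8)\Delta\log\rho$, and we do not claim that the limit in Theorem \ref{thm.ex}\,(ii) solves the equation in the sense of distributions. The proof of Theorem \ref{thm.ldp} also applies to the regularized equations with $\rho^0\in L^2(\T^d)$ if $\|s_\eps-\sigma\|_{L^\infty}\to0$ at an arbitrary speed.
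\qed\end{remark}

Section \ref{sec.aux} collects the properties of $\Theta_\kappa$ and further tools. Theorems \ref{thm.ex} and \ref{thm.ldp} are proved in Sections \ref{sec.ex} and \ref{sec.ldp}, and Corollary \ref{coro} in Section \ref{sec.coro}.


\section{Auxiliary results}\label{sec.aux}

Integrals without a domain are taken over $\T^d$, and $\|\cdot\|_q$ is the norm of $L^q(\T^d)$. For $v$ with zero mean, we write $\|v\|_{-1}=\|\nabla(-\Delta)^{-1}v\|_2$. By Plancherel's theorem,
\begin{align}\label{2.planch}
  \sum_{i=1}^d\|\partial_iu\|_{-1}^2\le\|u\|_2^2 .
\end{align}
We denote by $F_n$ the convolution with the Fej\'er kernel of order $n$. This kernel is a nonnegative even trigonometric polynomial with unit integral. We set
\begin{align*}
  D(u,v)=(u^m-v^m)(u-v),\qquad\theta=\frac1{d+1}.
\end{align*}

\begin{lemma}\label{lem.elem}
Let (A3) hold. There is $C=C(d,m)$ such that for all $u$, $v\ge0$,
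\begin{align}
  &(s(u)-s(v))^2\le(S(u)-S(v))(u-v),\label{2.lip1}\\
  &|u-v|^p\le D(u,v),\qquad|\sigma(u)-\sigma(v)|^{2p/m}\le mD(u,v),\label{2.lip2}\\
  &s(u)^2-S(u)(u-v)\le C\big(1+D(u,v)+v^{m+\theta}\big).\label{2.lip3}
\end{align}
\end{lemma}

\begin{proof}
Inequality \eqref{2.lip1} is the Cauchy--Schwarz inequality for $\int_v^us'dr$. For \eqref{2.lip2}, we may assume by symmetry and homogeneity that $u=1\ge v$. Then $(1-v)^m\le1-v^m$, and $1-v^{m/2}$ is bounded by each of the numbers $1$, $1-v^m$, and $m(1-v)$. This gives both inequalities.

For \eqref{2.lip3}, note that $s(u)^2\le u^m\le2^m(v^m+1+D(u,v))$. If $u\le1$, then $-S(u)(u-v)\le u|S(u)|\le m^2u|\log u|\le m^2$. If $u>1$, this term is positive only for $v>u$, and then it is at most $vS(v)\le m^2v^m\log v$.
\end{proof}

The functional \eqref{1.Theta} is defined for all distributions. It is nonnegative, convex, and lower semicontinuous. For $w\in L^1(\T^d)$, it increases to $\int w_+dx$ as $\kappa\downarrow0$.

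\begin{lemma}\label{lem.obst}
Let $w\in L^p(\T^d)$ and $\kappa>0$. The supremum \eqref{1.Theta}, extended to $H^1(\T^d)$, is attained at some $\phi\in W^{2,p}(\T^d)$, and $\nabla\phi$ is unique. Set $N=N(w)=\{w+\kappa\Delta\phi=0\}$. Then, almost everywhere,
\begin{align}\label{2.phi}
  -\kappa\Delta\phi=w1_N,\qquad\nabla\phi=0\ \mbox{ and }\ w\ne0\ \mbox{ outside of }N.
\end{align}
Moreover, with $C=C(d,m)$,
\begin{align}\label{2.est}
  \kappa\|\nabla\phi\|_2^2\le\|w\|_1,\quad
  \int|\nabla\phi|^{2p}dx\le\frac C{\kappa^p}\int_N|w|^pdx,\quad
  \int w_+dx\le\Theta_\kappa(w)+\int_N|w|dx.
\end{align}
If $w'\in L^p(\T^d)$ has the same mean as $w$ and the maximizer $\phi'$, then $\kappa\|\nabla(\phi'-\phi)\|_2\le\|w'-w\|_{-1}$ and
\begin{align}\label{2.taylor}
  0\le\Theta_\kappa(w')-\Theta_\kappa(w)-\langle w'-w,\phi\rangle
  \le\langle w'-w,\phi'-\phi\rangle-\frac\kappa2\|\nabla(\phi'-\phi)\|_2^2.
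\end{align}
Finally, the measure of $N(w')\setminus N(w)$ tends to zero as $w'\to w$ in $L^2(\T^d)$.
\end{lemma}

\begin{proof}
This is a double obstacle problem, and we recall the classical regularity argument \cite{BrSt68}. Replace the constraint by the penalty $(2\lambda)^{-1}\int\operatorname{dist}(\phi,[0,1])^2dx$. The maximizer $\phi_\lambda$ solves $-\kappa\Delta\phi_\lambda+z_\lambda=w$, where $z_\lambda$ is a nondecreasing Lipschitz function of $\phi_\lambda$. Testing with $z_\lambda$ gives $\|z_\lambda\|_2\le\|w\|_2$. As $\lambda\to0$, we obtain a maximizer $\phi\in H^2(\T^d)$. Its gradient is unique by strict concavity.

With $z=w+\kappa\Delta\phi$, the optimality condition reads
\begin{align}\label{2.vi}
  \int z(\zeta-\phi)dx\le0\quad\mbox{for all measurable }\zeta\mbox{ with }0\le\zeta\le1.
\end{align}
Hence $\phi=1$ on $\{z>0\}$ and $\phi=0$ on $\{z<0\}$. Since $\nabla\phi$ and $\Delta\phi$ vanish almost everywhere on the level sets of $\phi$, we have $z=w$ and $w\phi=w_+$ outside of $N$. This proves \eqref{2.phi}, and thus $\phi\in W^{2,p}(\T^d)$.

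Testing \eqref{2.phi} with $\phi$ shows that $\kappa\|\nabla\phi\|_2^2=\int_Nw\phi\,dx$. Therefore
\begin{align*}
  \Theta_\kappa(w)=\int_{\T^d\setminus N}w_+dx+\frac\kappa2\|\nabla\phi\|_2^2 .
\end{align*}
These identities imply the first and the third estimate in \eqref{2.est}. The second one follows from the Gagliardo--Nirenberg and Calder\'on--Zygmund inequalities, which give $\|\nabla\phi\|_{2p}^2\le C\|\phi\|_\infty\|\Delta\phi\|_p$.

The Lipschitz bound is obtained by adding \eqref{2.vi} for $w$ with $\zeta=\phi'$ and for $w'$ with $\zeta=\phi$. The lower bound in \eqref{2.taylor} holds because $\phi$ is a competitor for $w'$. The upper bound holds because, by \eqref{2.vi},
\begin{align*}
  \Theta_\kappa(w)\ge\langle w,\phi'\rangle-\frac\kappa2\|\nabla\phi'\|_2^2
  +\frac\kappa2\|\nabla(\phi'-\phi)\|_2^2 .
\end{align*}
Finally, let $w'\to w$ in $L^2$. Then $\nabla\phi'\to\nabla\phi$ in $L^2$, and \eqref{2.phi} shows that $w1_{N(w')}\rightharpoonup w1_N$ weakly in $L^2$. Testing with $\operatorname{sign}(w)1_{\T^d\setminus N}$, we find that $\int_{N(w')\setminus N}|w|dx\to0$. The claim follows since $w\neq0$ outside of $N$.
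\end{proof}

The functional $\Theta_\kappa$ is not twice differentiable, but it satisfies an It\^o inequality whose second-order term is supported in $N$.

\begin{lemma}\label{lem.ito}
Let $w$, $a$, $b$, $c$ be progressively measurable. Assume that $w$ is continuous in time in the sense of distributions, that $w(0)\in L^2(\T^d)$ is deterministic, and that
\begin{align*}
  dw=(\Delta a-\diver b)dt-\sqrt\eps\diver(c\,dW).
\end{align*}
Let $q=2p/(2p-1)$, and let $\tau\le T$ be a stopping time such that
$\int_0^\tau(\|w\|_p^p+\|a\|_{p/m}^{p/m}+\|b\|_q^q+\|c\|_2^2)dt$ is bounded on $\Omega$. Then, with $\phi$ and $N$ associated with $w(t)$,
\begin{align*}
  \E\,\Theta_\kappa(w(\tau))\le\int w(0)_+dx
  +\E\int_0^\tau\bigg(\frac1\kappa\int_N\Big(\frac\nu2c^2-aw\Big)dx+\int b\cdot\nabla\phi\,dx\bigg)dt.
\end{align*}
\end{lemma}

\begin{proof}
{\em Step 1: The Hessian.} The mean of $w$ is constant in time. Let $X_n$ be the finite-dimensional affine space of trigonometric polynomials with this mean and of degree at most $n$ in each variable. By Lemma \ref{lem.obst}, $\Theta_\kappa$ is convex and of class $C^{1,1}$ on $X_n$, with derivative $\phi(y)$ at $y\in X_n$. Let $\Theta_\kappa$ be twice differentiable at $y$, let $u$ be a trigonometric polynomial of degree at most $n$, and set $y'=y+r\partial_iu$. The gradient of $\phi(y')-\phi(y)$ vanishes outside of $N_r=N(y)\cup N(y')$. Thus, the right-hand side of \eqref{2.taylor} equals
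\begin{align*}
  -r\int u1_{N_r}\partial_i(\phi(y')-\phi(y))dx-\frac\kappa2\|\nabla(\phi(y')-\phi(y))\|_2^2
  \le\frac{r^2}{2\kappa}\|\partial_i(u1_{N_r})\|_{-1}^2.
\end{align*}
As $r\to0$, Lemma \ref{lem.obst} gives $u1_{N_r}\to u1_{N(y)}$ in $L^2$. We infer from \eqref{2.planch} that
\begin{align}\label{2.hess}
  \sum_{i=1}^dD^2\Theta_\kappa(y)[\partial_iu,\partial_iu]\le\frac1\kappa\int_{N(y)}u^2dx
  \quad\mbox{for almost all }y\in X_n.
\end{align}

{\em Step 2: Smoothing.} Let $Z_n$ be a random trigonometric polynomial of degree at most $n$ with zero mean. We choose it with a smooth density and with $\|Z_n\|_\infty\le1/n$, and we write $\E'$ for the average over $Z_n$. The function $y\mapsto\E'\Theta_\kappa(y+Z_n)$ is smooth on $X_n$, so the finite-dimensional It\^o formula applies to it along $F_nw$. The stochastic integral is a martingale up to $\tau$, since $\phi$ is bounded. By Jensen's inequality,
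\begin{align*}
  \eps\sum_k(F_n(cf_k))^2\le\nu F_n(c^2).
\end{align*}
Writing $y_n=F_nw+Z_n$ and using \eqref{2.hess}, we arrive at
\begin{align*}
  \E\E'\Theta_\kappa(y_n(\tau))&\le\int w(0)_+dx+\frac1n
  +\frac\nu{2\kappa}\E\E'\int_0^\tau\int_{N(y_n)}F_n(c^2)dxdt\\
  &\phantom{xx}+\E\E'\int_0^\tau\int\big(F_na\,\Delta\phi(y_n)+F_nb\cdot\nabla\phi(y_n)\big)dxdt.
\end{align*}

{\em Step 3: The limit $n\to\infty$.} For almost all $(\omega,t)$ with $t<\tau$, we have $y_n\to w$ in $L^p$, uniformly in $Z_n$, and $\|y_n\|_p\le\|w\|_p+1$. By Lemma \ref{lem.obst}, $\Delta\phi(y_n)\rightharpoonup-\kappa^{-1}w1_N$ in $L^p$, $\nabla\phi(y_n)\rightharpoonup\nabla\phi$ in $L^{2p}$, and the measure of $N(y_n)\setminus N$ tends to zero. Moreover, $F_na\to a$ in $L^{p/m}$, $F_nb\to b$ in $L^q$, and $F_n(c^2)\to c^2$ in $L^1$. All spatial integrals are dominated by a multiple of
\begin{align*}
  \|c\|_2^2+\|a\|_{p/m}(\|w\|_p+1)+\|b\|_q(\|w\|_p+1)^{1/2},
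\end{align*}
which is integrable. We conclude by the reverse Fatou lemma on the right-hand side, and by lower semicontinuity and Fatou's lemma on the left-hand side.
\end{proof}

Weak solutions have the integrability that Lemma \ref{lem.ito} requires.

\begin{lemma}\label{lem.int}
Let $\rho^0\in L^2(\T^d)$. Every weak solution to \eqref{1.ito} belongs to $L^p(Q)$ almost surely. Likewise, $\cS(\rho^0,G)\in L^p(Q)$ for $G\in L^2(0,T;L^\infty(\T^d))$.
\end{lemma}

\begin{proof}
We may replace $A$ by $A-A(0)$, which lies between $r^m$ and $C(1+r^m)$. Let $Y_n=\|F_n\rho-M\|_{-1}^2$ and $\gamma=\|G\|_\infty\|\rho^m\|_1^{1/2}$. Since $F_n^2\rho\ge0$, It\^o's formula and \eqref{2.planch} yield
\begin{align*}
  dY_n+2\int\rho^mF_n^2\rho\,dx\,dt\le C(1+\|\rho^m\|_1)dt+\gamma(1+Y_n)dt+d{\mathcal M}_n
\end{align*}
with a local martingale ${\mathcal M}_n$. Let $\tau_R\le T$ be the time at which $\int_0^t(\|\rho^m\|_1+\gamma)dt'$ reaches $R$. We multiply by $\exp(-\int_0^t\gamma\,dt')$ and take expectations. This bounds $\E\int_0^{\tau_R}\int\rho^mF_n^2\rho\,dxdt$ independently of $n$. By Fatou's lemma, $\E\int_0^{\tau_R}\|\rho\|_p^pdt<\infty$, and almost surely $\tau_R=T$ for large $R$. The same computation with $\eps=0$ applies to the skeleton equation.
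\end{proof}


\section{Proof of Theorem \ref{thm.ex}}\label{sec.ex}

For $r<0$, we set $s(r)=0$ and $S(r)=S(0)$, and we read $r^m$ as $-|r|^m$. Then \eqref{2.lip1} holds on $\R$. We may assume that $M>0$, since otherwise zero is the only weak solution.

{\em Step 1: Construction.} We apply the theory of monotone stochastic equations \cite{KrRo81}, \cite[Theorem 4.2.4]{LiRo15} to $\rho-M$. The Gelfand triple is formed by the zero-mean subspaces of $L^p(\T^d)$ and $H^{-1}(\T^d)$. The drift is hemicontinuous and satisfies the growth condition, because $A$ is continuous and $|A(r)|\le C(1+|r|^m)$. For $u$, $v\in L^p(\T^d)$ with mean $M$, we deduce from \eqref{2.planch} and \eqref{2.lip1} that
\begin{align*}
  -2\int&(A(u)-A(v))(u-v)dx+\eps\sum_{k,i}\big\|\partial_i\big((s(u)-s(v))f_k\big)\big\|_{-1}^2\\
  &\le-2\int D(u,v)dx+\nu\int\big((s(u)-s(v))^2-(S(u)-S(v))(u-v)\big)dx\le0.
\end{align*}
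This is the monotonicity condition. Coercivity holds since $s(r)^2\le|r|^m$ and $m<p$. Hence there is a solution $\rho\in L^p(\Omega\times Q)$, adapted to the noise, which a priori may change sign. It\^o's formula for $\|\rho-M\|_{-1}^2$ gives
\begin{align*}
  \E\int_Q\big(2D(\rho,M)+\nu(S(\rho)-S(M))(\rho-M)\big)dxdt
  \le\|\rho^0-M\|_{-1}^2+\nu\E\int_Q|\rho|^mdxdt.
\end{align*}
We have $|S(r)|\le C+(2/M)(S(r)-S(M))(r-M)$ with $C=C(m,M)$. Consequently,
\begin{align}\label{3.energy}
  \E\int_Q\big(|\rho|^p+\nu|S(\rho)|\big)dxdt\le C,
\end{align}
where $C$ depends on $\rho^0$, $m$, $T$, and an upper bound for $\nu$, but not on $s$.

{\em Step 2: Contraction and nonnegativity.} Let $\rho$, $\tilde\rho$ be two solutions of either sign with paths in $L^p(Q)$. We apply Lemma \ref{lem.ito} with
\begin{align*}
  w=\rho-\tilde\rho,\quad a=A(\rho)-A(\tilde\rho),\quad b=0,\quad c=s(\rho)-s(\tilde\rho).
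\end{align*}
By \eqref{2.lip1}, $\nu c^2/2-aw\le0$. After removing the localization by Fatou's lemma, we obtain $\E\,\Theta_\kappa(w(t))\le\int w(0)_+dx$ for all $t$. The limit $\kappa\to0$ proves \eqref{1.contr}. Comparison with the zero solution shows that the solution of Step 1 is nonnegative, and it is therefore a weak solution. Uniqueness among all weak solutions follows from Lemma \ref{lem.int}.

{\em Step 3: The square root.} Let $m=1$. Let $\rho$, $\tilde\rho$ be the solutions for two coefficients $s$, $\tilde s$ whose derivatives equal $\sigma'$ on $[1/n,n]$. It\^o's formula for $\|\rho-\tilde\rho\|_{-1}^2$ yields
\begin{align*}
  2\E\|\rho-\tilde\rho\|_{L^2(Q)}^2&\le\nu\E\int_Qe(\rho,\tilde\rho)dxdt,\quad\mbox{where}\\
  e(u,v)&=(s(u)-\tilde s(v))^2-(S(u)-\tilde S(v))(u-v).
\end{align*}
We claim that
\begin{align}\label{3.e}
  e(u,v)\le Cn^{-1/2}\big(1+u^2+v^2+|S(u)|+|\tilde S(v)|\big).
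\end{align}
By symmetry, let $u\ge v$. If $u<1/n$, then $e\le(1+|S(u)|+|\tilde S(v)|)/n$. If $u>n$, then $e\le u(1+\log u)\le Cn^{-1/2}u^2$. In the remaining case, set $v'=\max\{v,1/n\}$. Then
\begin{align*}
  (S(u)-\tilde S(v))(u-v)\ge\tfrac14(\log u-\log v')(u-v')\ge(\sqrt u-\sqrt{v'})^2,
\end{align*}
and both $\sqrt u-s(u)$ and $\sqrt{v'}-\tilde s(v)$ lie in $[0,n^{-1/2}]$. Thus $e\le2\sqrt{u/n}+1/n$, which proves \eqref{3.e}. Together with \eqref{3.energy}, this gives $\E\|\rho-\tilde\rho\|_{L^2(Q)}^2\le Cn^{-1/2}$, and (ii) follows.


\section{Proof of Theorem \ref{thm.ldp}}\label{sec.ldp}

For a function $w$ and $j=1,\ldots,J$, we denote by $\Theta_j$, $\phi_j$, and $N_j$ the objects of Lemma \ref{lem.obst} for $\kappa=2^{-j}$, and we set
\begin{align*}
  \Lambda=\sum_{j=1}^J2^j1_{N_j},\qquad\Gamma=\sum_{j=1}^J|\nabla\phi_j|.
\end{align*}
The essential feature of the next lemma is that its constant is independent of $J$.

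\begin{lemma}\label{lem.scales}
There is $C=C(d,m)$ such that for all nonnegative $u$, $v\in L^p(\T^d)$ and $w=u-v$,
\begin{align}
  \int(\sigma(u)-\sigma(v))^2\Gamma^2dx&\le C\int\Lambda D(u,v)dx,\label{4.sum}\\
  J\int w_+dx&\le\sum_{j=1}^J\Theta_j(w)+\int\Lambda D(u,v)dx+C.\label{4.L1}
\end{align}
\end{lemma}

\begin{proof}
Let $Y=\sum_j2^{-jm}|\nabla\phi_j|^{2p}$. Since $p-m=1$, estimates \eqref{2.est} and \eqref{2.lip2} give
\begin{align*}
  \int Ydx\le C\sum_j2^j\int_{N_j}|w|^pdx\le C\int\Lambda D(u,v)dx.
\end{align*}
The gradient of $\phi_j$ vanishes outside of $N_j$, and a sum of distinct terms of a geometric sequence is comparable to its largest term. Therefore, pointwise,
\begin{align*}
  \Gamma\le Y^{1/(2p)}\sum_j2^{jm/(2p)}1_{N_j}\le CY^{1/(2p)}\Lambda^{m/(2p)}.
\end{align*}
Young's inequality with the exponents $p/m$ and $p$, together with \eqref{2.lip2}, leads to
\begin{align*}
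  (\sigma(u)-\sigma(v))^2\Gamma^2
  \le C\big(\Lambda|\sigma(u)-\sigma(v)|^{2p/m}\big)^{m/p}Y^{1/p}
  \le C\big(\Lambda D(u,v)+Y\big).
\end{align*}
This proves \eqref{4.sum}. To obtain \eqref{4.L1}, we insert $|w|\le2^j|w|^p+2^{-j/m}$ into the last estimate of \eqref{2.est} and sum over $j$.
\end{proof}

We now compare the controlled equation with the skeleton equation.

\begin{lemma}\label{lem.stab}
For every $R>0$, there are $\mu_0\in(0,1)$ and $C>0$, depending only on $d$, $m$, $T$, and $R$, with the following property. Let (A1)--(A3) hold, $\rho^0\in L^2(\T^d)$, $\operatorname{Ent}(\rho^0)\le R$, and
\begin{align*}
  \mu:=\nu+\|s-\sigma\|_{L^\infty}^2\le\mu_0.
\end{align*}
Let $g$ be predictable with $\|g\|_{L^2(Q)}^2\le R$ almost surely, and let $\rho$ be a weak solution to \eqref{1.ito} with $G=\eta*g$. Then
\begin{align*}
  \E\|\rho-\cS(\rho^0,G)\|_{L^1(Q)}\le\frac C{|\log\mu|}.
\end{align*}
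\end{lemma}

\begin{proof}
{\em Step 1: Setting.} By (A2), we have $\|G\|_2\le\|g\|_2$ and $\|G\|_\infty\le\|\eta\|_2\|g\|_2$. The process $\bar\rho=\cS(\rho^0,G)$ is adapted, by the uniqueness for \eqref{1.skel} and (S3). H\"older's inequality gives
\begin{align*}
  \int\bar\rho^{m+\theta}dx\le M^\theta\|\bar\rho^{m/2}\|_{2+2/d}^2.
\end{align*}
Moreover, $M\le R$, and $\bar\rho\le2M$ on at least half of the torus. Hence the Sobolev and Poincar\'e inequalities and (S1) show that, almost surely,
\begin{align}\label{4.bar}
  \int_Q\bar\rho^{m+\theta}dxdt\le C.
\end{align}

The difference $w=\rho-\bar\rho$ has zero mean and $w(0)=0$. It solves the equation of Lemma \ref{lem.ito} with
\begin{align*}
  a=\rho^m-\bar\rho^m+\frac\nu2S(\rho),\qquad b=(s(\rho)-\sigma(\bar\rho))G,\qquad c=s(\rho).
\end{align*}
By Lemma \ref{lem.int}, $\rho$ and $\bar\rho$ belong to $L^p(Q)$ almost surely. Since $m/(2p)+1/2=1/q$, we also have $b\in L^q(Q)$. Thus, there are stopping times $\tau_n$, admissible in Lemma \ref{lem.ito}, that almost surely equal $T$ for large $n$.

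Fix $t\le T$ and set $\tau=\min\{t,\tau_n\}$ and $D=D(\rho,\bar\rho)$. We choose $J$ such that $1/2<2^J\mu\le1$ and add the inequalities of Lemma \ref{lem.ito} for $\kappa=2^{-1},\ldots,2^{-J}$. Because of $|s(\rho)-s(\bar\rho)|\le|\sigma(\rho)-\sigma(\bar\rho)|$, the result is
\begin{align}\label{4.main}
  &\E\sum_{j=1}^J\Theta_j(w(\tau))+\E\int_0^\tau\int\Lambda D\,dxdt'\le I_1+I_2+I_3,\quad\mbox{where}\\
  &I_1=\E\int_0^\tau\int|\sigma(\rho)-\sigma(\bar\rho)||G|\Gamma\,dxdt',\nonumber\\
  &I_2=\|s-\sigma\|_{L^\infty}\E\int_0^\tau\int|G|\Gamma\,dxdt',\nonumber\\
  &I_3=\frac\nu2\E\int_0^\tau\int\Lambda\big(s(\rho)^2-S(\rho)(\rho-\bar\rho)\big)dxdt'.\nonumber
\end{align}

{\em Step 2: The control terms.} By \eqref{4.sum} and Young's inequality,
\begin{align*}
  I_1\le\frac14\E\int_0^\tau\int\Lambda D\,dxdt'+C\,\E\|G\|_{L^2(Q)}^2
  \le\frac14\E\int_0^\tau\int\Lambda D\,dxdt'+C.
\end{align*}
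The first estimate in \eqref{2.est} and $\|w\|_1\le2M$ imply that $\|\Gamma\|_2\le C2^{J/2}$. Hence $I_2\le C(2^J\mu)^{1/2}\le C$.

{\em Step 3: The noise term.} We use \eqref{2.lip3}, \eqref{4.bar}, and $\Lambda\le2^{J+1}$ to find that
\begin{align*}
  I_3\le C\nu\,\E\int_0^\tau\int\Lambda D\,dxdt'+C\nu2^J
  \le\frac14\E\int_0^\tau\int\Lambda D\,dxdt'+C,
\end{align*}
provided that $\mu_0$ is sufficiently small.

{\em Step 4: Conclusion.} The dissipation in \eqref{4.main} is finite by the choice of $\tau_n$, so it absorbs the corresponding terms in $I_1$ and $I_3$. Letting $n\to\infty$, we obtain
\begin{align*}
  \E\sum_{j=1}^J\Theta_j(w(t))+\frac12\E\int_0^t\int\Lambda D\,dxdt'\le C\quad\mbox{for }0\le t\le T.
\end{align*}
Integrating \eqref{4.L1} in time then gives $J\,\E\|w_+\|_{L^1(Q)}\le C$. This finishes the proof, because $\|w\|_1=2\|w_+\|_1$ and $J$ is comparable to $|\log\mu|$.
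\end{proof}

It remains to deduce the large deviation principle. Since $I$ has compact sublevel sets, it suffices by \cite[Section 1.2]{DuEl97} to show that, for every bounded Lipschitz function $H:L^1(Q)\to\R$,
\begin{align}\label{4.laplace}
  -\eps\log\E e^{-H(\rho^\eps)/\eps}\to L:=\inf_{h\in L^2(Q)}\Big(\frac12\|h\|_{L^2(Q)}^2+H(\cS(\rho^0,h))\Big).
\end{align}

We first reduce the problem to weak solutions. For fixed $\eps$, the left-hand side of \eqref{4.laplace} is continuous with respect to convergence of $\rho^\eps$ in probability. By Theorem \ref{thm.ex}, we can therefore choose $\rho_\eps^0=\min\{\rho^0,n_\eps\}$ and $s_\eps$ satisfying (A3), with
\begin{align*}
  \|\rho^0_\eps-\rho^0\|_1+\|s_\eps-\sigma\|_{L^\infty}\le\eps,
\end{align*}
such that replacing $\rho^\eps$ by the weak solution for $(\rho_\eps^0,s_\eps)$ changes this expression by at most $\eps$. We call the modified expression $L_\eps$. Note that $\operatorname{Ent}(\rho_\eps^0)\le\operatorname{Ent}(\rho^0)$.

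The weak solution is a measurable function ${\mathcal G}_\eps(B)$ of $B=(B^k)$. For a control $g=\sum_ke_kg^k$, let
\begin{align*}
  \rho^{\eps,g}={\mathcal G}_\eps\Big(\Big(B^k+\eps^{-1/2}\int_0^\cdot g^kdt\Big)_k\Big).
\end{align*}
The variational representation \cite[Chapter 8]{BuDu19} states that
\begin{align}\label{4.rep}
  L_\eps=\inf_g\E\Big(\frac12\|g\|_{L^2(Q)}^2+H(\rho^{\eps,g})\Big),
\end{align}
where the infimum runs over all predictable $g$ for which $\|g\|_{L^2(Q)}$ is bounded on $\Omega$. By Girsanov's theorem, $\rho^{\eps,g}$ is a weak solution to \eqref{1.ito} with $G=\eta_\eps*g$. Thus, Lemma \ref{lem.stab} and (S2) yield, for every $R>0$,
\begin{align}\label{4.unif}
  \lim_{\eps\to0}\ \sup_{\|g\|^2_{L^2(Q)}\le R}\E\big|H(\rho^{\eps,g})-H(\cS(\rho^0,\eta_\eps*g))\big|=0.
\end{align}

For a deterministic control $h$, we have $\eta_\eps*h\to h$ in $L^2(Q)$. Hence \eqref{4.rep}, \eqref{4.unif}, and (S3) imply that $\limsup_{\eps\to0}L_\eps\le L$.

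Conversely, let $g_\eps$ attain the infimum in \eqref{4.rep} up to an error $\eps\le1$. Then $\E\|g_\eps\|^2_{L^2(Q)}\le4\sup|H|+2$. Let $g_\eps^R$ be obtained by switching $g_\eps$ off when $\int_0^t\|g_\eps\|_2^2dt'$ reaches $R$. The two controls differ with probability at most $C/R$, where $C$ depends only on $\sup|H|$. Since convolution with $\eta_\eps$ does not increase the $L^2$ norm, \eqref{4.unif} shows that, as $\eps\to0$,
\begin{align*}
  L_\eps\ge\E\Big(\frac12\|\eta_\eps*g_\eps^R\|_{L^2(Q)}^2+H(\cS(\rho^0,\eta_\eps*g_\eps^R))\Big)-\frac CR-o(1)
  \ge L-\frac CR-o(1).
\end{align*}
Letting first $\eps\to0$ and then $R\to\infty$ proves \eqref{4.laplace} and the theorem.


\section{Proof of Corollary \ref{coro}}\label{sec.coro}

For the kernel \eqref{1.cut}, $\|\eta\|_2^2/K^d$ tends to the volume of the unit ball. Therefore, (i) is a special case of Theorem \ref{thm.ldp}.

In case (ii), $\nu$ has a positive finite limit. The rate function vanishes only at the constant $1$, so the large deviation principle would imply that $\rho^\eps\to1$ in probability. Suppose that this convergence holds. By Theorem \ref{thm.ex}, it also holds for the weak solutions $\rho$ associated with suitable coefficients $s=s_\eps$ satisfying $\|s-\sigma\|_{L^\infty}\le\eps$. By \eqref{3.energy}, $\rho$ is bounded in $L^{p}(\Omega\times Q)$ and $A(\rho)$ is bounded in $L^1(\Omega\times Q)$. In particular, $s(\rho)\to1$ in $L^2(\Omega\times Q)$.

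Let $\xi$ be the periodic heat kernel at time $K^{-2}$, so that $\|\nabla\xi\|_1\le CK$ and $\|\Delta\xi\|_1\le CK^2$. For $\delta>0$, we set
\begin{align*}
  u=\xi*\rho,\qquad h(r)=\delta^2\Big(1-\cos\frac{r-1}\delta\Big),\qquad
  V[v]=\frac\eps{K^2}\sum_k|\nabla\xi*(vf_k)|^2.
\end{align*}
Since $0\le h\le2\delta^2$ and $|h'|\le\delta$, It\^o's formula for $K^{-2}\int h(u)dx$ gives
\begin{align}\label{5.ito}
  \frac12\E\int_Qh''(u)V[s(\rho)]dxdt
  \le\frac{2\delta^2}{K^2}+C\delta\,\E\|A(\rho)\|_{L^1(Q)}\le\frac{2\delta^2}{K^2}+C\delta.
\end{align}
At each point, $V^{1/2}$ is a seminorm, and $\int V[v]dx\le C\nu\|v\|_2^2$ by Young's convolution inequality. It follows that $V[s(\rho)]-V[1]\to0$ in $L^1(\Omega\times Q)$. The function $V[1]$ is the constant
\begin{align*}
  V[1]=\eps\sum_{|k|\le K}\frac{4\pi^2|k|^2}{K^2}e^{-8\pi^2|k|^2/K^2},
\end{align*}
which is $\eps K^d$ times a Riemann sum and converges to some $c_0>0$. Finally, $|h''|\le1$ and $h''(u)\to1$ in measure. The limit $\eps\to0$ in \eqref{5.ito} therefore yields $c_0T/2\le C\delta$, where $C$ does not depend on $\delta$. This is a contradiction for small $\delta$.


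\end{document}
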